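# Symmetric Tensor Condensate in Holographic Mean-Field Theory: Causality and Emergent Dirac Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the holographic mean-field theory of a rank-two symmetric tensor from a constant source to an arbitrary continuous radial profile. We prove that the convex cone spanned by the support of the retarded fermion Green's function is exactly the convex hull of the bulk light cones. For a tensor condensate, microcausality is then equivalent to the dominant energy condition in the probe limit, and to the null energy condition with full backreaction. In the probe model, an arbitrarily weak condensate fixes the edge of the continuum and changes the low-energy exponent from $-2m$ to $-2m/5$. It can produce a type-II Dirac cone that is causal in laboratory time. We also find the massless Green's function in closed form for a domain wall between two arbitrary tensors.

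## 1 Introduction

Holography reduces the Green's function of a strongly coupled fermion to a radial boundary value problem [1]. Holographic mean-field theory uses this to classify spectra: one couples an order parameter to a bulk fermion bilinear and computes its effect on the spectral density (SD) [2,3].

Byun, Yuk and Sin [4] introduced the coupling $\Phi_{MN}\bar\psi\Gamma^{(M}D^{N)}\psi$ and showed that it changes the angle of the Dirac cone, squashes it and tilts it. Their tensor field has the profile

$$\Phi_{\mu\nu}(r)=\varphi_{\mu\nu}/r^2+O_{\mu\nu}r^2, \tag{1}$$

of which they kept only the source $\varphi$. The Green's function is then the free one at linearly transformed momenta. Later work obtained type-I, II and III cones from a tilted boundary vielbein [5], and type-I tilted Weyl nodes for two flavors [6]. In all these analytic Green's functions, the light cone seen by a fermion is the same at every depth.

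Less is known when the cone depends on depth. Positivity of the SD follows from the radial current [7,8]. Domain walls have a continuum inside the infrared cone and normal modes outside it [9], and a running fermion metric was treated perturbatively in [10]. Boundary causality has been studied through bulk causal curves [11–14] and through the group velocity of trapped modes [15]. These arguments locate shortcuts, but they do not determine the support of the correlator.

This work keeps both terms of (1) and, more generally, allows any profile. We obtain three results.

1. **Causality.** The Green's function is retarded with respect to a time coordinate if and only if that time is causal at every depth. To our knowledge the "only if" part is new. It uses no WKB approximation and assumes only continuity of the profile.
2. **Condensate.** For the full profile (1) we find where the SD is continuous and where it consists of poles, and we derive a convergent low-energy expansion. Table 1 summarizes the outcome.
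3. **Closed form.** For an exponential wall between any two symmetric tensors, we compute the massless Green's function at all momenta.

| Condensate ($\varphi=0$) | Causality | Spectral density |
|---|---|---|
| $O_{tt}<0$ | Microcausal | Continuum at every $\omega\neq0$ |
| $O_{ti}$ | No retarded function in any inertial frame | Not defined |
| $O_{ii}$, $O_{ij}$ | Retarded, with unbounded speed | Only poles wherever $O\boldsymbol k\ne0$ |
| Conformal fluid with velocity $v$ | Microcausal | New cone, type-II for $v>1/3$ |

*Table 1. Classification of condensates in the probe limit.*

Section 2 sets up the model, and section 3 derives the one-flavor results. Sections 4 and 5 treat two flavors and backreaction. Section 6 lists consequences for real materials, and section 7 concludes. The longer proofs are in the appendices.

## 2 Holographic fermions with a running symmetric tensor

We take $\mathrm{AdS}_5$ with $ds^2=(\eta_{\mu\nu}dx^\mu dx^\nu+dr^2)/r^2$ and $\eta=\mathrm{diag}(-1,1,1,1)$. The fermion action is

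$$S=i\int d^5x\sqrt{-g}\,\bar\psi\left(\Gamma^M\overleftrightarrow D_M-m+\Phi_{MN}\Gamma^{(M}\overleftrightarrow D^{N)}\right)\psi+S_{\rm bdy},$$

with the gamma matrices and boundary term of [4], and $|m|<1/2$. The tensor has only boundary components, $\Phi_{\mu\nu}=\phi_{\mu\nu}(r)/r^2$. It enters through the matrix

$$E^\mu{}_\nu(r)=\delta^\mu_\nu+\eta^{\mu\rho}\phi_{\rho\nu}(r).$$

We assume that $E$ is continuous on $[0,r_*)$, where $r_*\le\infty$, and that it is invertible at $r=0$ and on a dense set. The profile (1) gives

$$E(r)=E_0+r^4O,\qquad E_0=1+\varphi, \tag{2}$$

where $\varphi$ and $O$ now carry one raised index.

Products of four-vectors are taken with $\eta$ and are bilinear for complex vectors. The open future cone is $V_+$, and its closure is $\bar V_+$. A real vector $y$ defines the time coordinate $t_y=-y\cdot x$. Laboratory time corresponds to $e_0=(1,\boldsymbol 0)$.

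## 3 One-flavor spinor

### 3.1 Dirac equation and source identification

For a plane wave with $k^\mu=(\omega,\boldsymbol k)$, the reduction of [4] gives

$$\partial_r\xi=\Big[\frac mr\,\Gamma^{\underline r}+\mathcal D(p(r))\Big]\xi,\qquad \xi=\begin{pmatrix}\xi^{(S)}\\ \xi^{(C)}\end{pmatrix},\qquad \mathcal D(p)=\begin{pmatrix}0&\sigma(p)\\-\bar\sigma(p)&0\end{pmatrix}. \tag{3}$$

Here $\Gamma^{\underline r}=\mathrm{diag}(1,-1)$, $\sigma(p)=p^0-\boldsymbol\sigma\cdot\boldsymbol p$ and $\bar\sigma(p)=p^0+\boldsymbol\sigma\cdot\boldsymbol p$. Thus $\sigma(p)\bar\sigma(p)=-p^2$ and $\mathcal D(p)^2=p^2$. We have removed the term proportional to $\mathrm{Tr}\,\Phi$, which multiplies $\xi$ by a common scalar factor. The local momentum is

$$p(r)=E(r)k+\mathcal A(r).$$

The real continuous vector $\mathcal A$ represents a bulk gauge field, so sections 3.1–3.3 also hold at finite density. Afterwards we set $\mathcal A=0$.

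The variables $u=r^{-m}\xi^{(S)}$ and $v=r^m\xi^{(C)}$ obey

$$u'=r^{-2m}\sigma(p)v,\qquad v'=-r^{2m}\bar\sigma(p)u. \tag{4}$$

The coefficients are integrable at $r=0$. A solution is therefore fixed by its source $\mathcal J=u(0)$ and response $\mathcal C=v(0)$. By Gronwall's inequality, the transfer matrix to any finite depth is entire and of exponential type in $k$.

For constant $p$, the decaying solution has $\xi^{(S)}\propto\sqrt r\,K_{m-1/2}(\sqrt{p^2}\,r)$. It gives $\mathcal C=G^{\rm free}_m(p)\mathcal J$ with

$$G_m^{\rm free}(p)=2^{2m}\frac{\Gamma(\frac12+m)}{\Gamma(\frac12-m)}\,\frac{\bar\sigma(p)}{(p^2)^{1/2+m}}. \tag{5}$$

The result of [4] is $G_m^{\rm free}(E_0k)$.

### 3.2 Definition of retarded Green's function

Let $q=\mathrm{Im}\,p=E\,\mathrm{Im}\,k$. By (3), the flux $Q=\mathrm{Im}(\xi^{(S)\dagger}\xi^{(C)})$ obeys

$$Q'=-\mathcal N,\qquad \mathcal N=\xi^{(S)\dagger}\bar\sigma(q)\xi^{(S)}+\xi^{(C)\dagger}\sigma(q)\xi^{(C)}. \tag{6}$$

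The density $\mathcal N$ is positive definite when $q\in V_+$. We call $n$ a *regular time* if $E(r)n\in V_+$ at every depth and one of two infrared conditions holds:

- **Horizon:** $\int^{r_*}\sqrt{-(En)^2}\,dr=\infty$. The allowed solutions are those with $\int\mathcal N\,dr<\infty$.
- **Wall:** $r_*<\infty$, and $E$ and $\mathcal A$ are integrable. The allowed solutions are those with $\xi^{(C)}(r_*)=0$.

We also define the closed convex cone

$$\mathcal T=\{y:\ E(r)y\in\bar V_+\ \text{for all } r\}.$$

**Proposition 1.** *Let $n$ be regular, and let $\mathrm{Im}\,k=\epsilon n+y$ with $\epsilon>0$ and $y\in\mathcal T$. Each source has exactly one allowed solution, and $\mathcal C=G_R(k)\mathcal J$ defines a matrix with*

$$\mathcal J^\dagger(\mathrm{Im}\,G_R)\mathcal J=\int_0^{r_*}\mathcal N\,dr>0,\qquad \|G_R\|\le \frac C\epsilon(1+|k|)^{\nu},\qquad \nu=\frac{1+2|m|}{1-2|m|}. \tag{7}$$

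*It is continuous in $k$. For $y'\in\mathcal T$, the function $G_R(k+zy')$ is holomorphic in $\mathrm{Im}\,z>0$. Moreover*

$$\lim_{\lambda\to\infty}\lambda^{2m}G_R(\lambda k)=G_m^{\rm free}(E(0)k). \tag{8}$$

Appendix A proves this by the Weyl–Titchmarsh method [16]. Analyticity and positivity of this kind are expected of any causal, passive response [17].

The bound in (7) shows that $G_R$ is the Fourier–Laplace transform of a tempered distribution $G_R(x)$ supported in $t_n\ge0$. The SD, $A=\mathrm{Im}\,\mathrm{Tr}\,G_R$ at $\epsilon\to0$, is a non-negative measure.

### 3.3 Causality

**Theorem 1.**

*(a) Let $n$ be a regular time. Then $G_R(x)$ vanishes in the half-space $t_y<0$ if and only if $y\in\mathcal T$.*

*(b) Let $E(r)y$ be spacelike at some depth, whether or not a regular time exists. Fix a real $k$ and $\epsilon>0$. There is no matrix $G(z)$ with both of the following properties:*

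- *$G$ is holomorphic and polynomially bounded for $\mathrm{Im}\,z\ge\epsilon$.*
- *The solutions at momentum $k+zy$ with $\mathcal C=G\mathcal J$ are polynomially bounded on the line $\mathrm{Im}\,z=\epsilon$, locally uniformly in $r$.*

The light cone at depth $r$ is dual to the cone $\{y:E(r)y\in\bar V_+\}$. Part (a) therefore says that *the smallest closed convex cone containing the support of $G_R$ is the closed convex hull of all the bulk light cones*. A fast layer cannot be hidden from the boundary by making it thin or deep.

In part (b), the first property means that the response is retarded in $t_y$. The second means that the bulk field is a distribution of finite order with at most exponential growth. So no infrared condition and no $i\epsilon$ prescription can repair a time that is spacelike somewhere in the bulk.

The proof is in Appendix B. Where $Ey$ is spacelike, the radial equation is elliptic, and the bulk field is analytic in $t_y$. An analytic field that vanishes at early times vanishes identically. This is the mechanism behind the Lax–Mizohata theorem [18], and here it is applied to data given only on the AdS boundary.

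For the profile (2), convexity gives

$$\mathcal T=\{y:\ E_0y\in\bar V_+,\ Oy\in\bar V_+\}. \tag{9}$$

A time $n$ is regular exactly when $E_0n\in V_+$ and $On\in\bar V_+$. Put $T_{\mu\nu}=-O_{\mu\nu}$. The dominant energy condition for $T$ is the statement $O\bar V_+\subset\bar V_+$.

**Corollary 1.** *Let $\varphi=0$, and suppose that a regular time exists. Then $G_R(x)$ vanishes outside the boundary light cone if and only if $T_{\mu\nu}$ obeys the dominant energy condition. Under that condition every inertial time is regular.*

The individual components behave as follows at $\varphi=0$.

- $O_{tt}<0$ obeys the dominant energy condition. For $O_{tt}>0$ there is no regular time.
- For a single $O_{ti}$, we have $(Oy)^2=O_{ti}^2(y_0^2-y_i^2)>0$ for every timelike $y$. By Theorem 1(b), no inertial frame has a retarded function.
- A nonzero spatial condensate has $Oe_0=0$, so laboratory time is regular. However, (9) has empty interior, so no cone $|\boldsymbol x|\le ct$ contains the response.

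### 3.4 Spectral densities with a condensate

We now take the profile (2) and write $a=E_0k$ and $b=Ok$.

**Theorem 2.** *Let laboratory time be regular, and let $k$ be real.*

1. *If $b$ is timelike, then $G_R$ is analytic at $k$ and $\mathrm{Im}\,G_R$ is positive definite.*
2. *If $b$ is spacelike, then $G_R$ is meromorphic near $k$ and Hermitian at real momenta away from its poles. There the SD consists only of delta functions from simple poles in $\omega$.*
3. *If $b^2\neq0$, then for small $\lambda>0$ there is a convergent expansion*

$$G_R(\lambda k)=\lambda^{-2m/5}\sum_{j\ge0}\lambda^{4j/5}G_j(k),\qquad G_0(k)=5^{2m/5}\,G^{\rm free}_{m/5}(Ok). \tag{10}$$

4. *As $\lambda\to\infty$, the measure $\lambda^{2m}A(\lambda\omega,\lambda\boldsymbol k)\,d\omega$ tends weakly to the SD of $G^{\rm free}_m(E_0k)$. On any $\omega$ interval where $a$ is timelike and $b$ is spacelike, the number of its poles tends to infinity.*

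The proof is in Appendix C. The theorem shows that the source-only spectrum is the high-energy limit of the full problem. At every energy the edge of the continuum is the cone $(Ok)^2=0$, which depends on neither the source nor the size of the condensate. At low energy, the Green's function is that of a free bulk fermion with mass $m/5$ on this new cone.

A spatial condensate has $b=(0,O\boldsymbol k)$. It therefore replaces the branch cut of [4] by sharp bands at every $\boldsymbol k$ with $O\boldsymbol k\ne0$. For $O_{tt}<0$, the vector $b$ is timelike at every $\omega\ne0$, and $G_0$ is independent of $\boldsymbol k$.

For $m=0$, linearizing the flow equation of Appendix C in $a$ gives $\partial_r\delta\mathbb G=2\beta r^4\delta\mathbb G-2\bar\sigma(a_\perp)$. Here $\beta=\sqrt{b^2}$ and $a_\perp=a-(a\cdot b)b/b^2$. The first correction is thus

$$G_1=2\,\Gamma(\tfrac65)\Big(\frac5{2\beta}\Big)^{1/5}\bar\sigma(a_\perp).$$

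This also shows that (10) is not uniform as $k$ approaches the cone.

### 3.5 Over-tilted spectral density

For a constant source with only $\varphi_{tx}\neq0$, we have $Ee_0=(1,\varphi_{tx},0,0)$. This vector is spacelike for $|\varphi_{tx}|>1$. By Theorem 1(b), the over-tilted cone of [4] cannot be made retarded in laboratory time. The time $\tilde t$ used there corresponds to the regular vector $E^{-1}e_0$, in agreement with Theorem 1(a).

A condensate gives over-tilting in laboratory time with no source at all. Take the traceless tensor

$$O_{\mu\nu}=-P\,(4U_\mu U_\nu+\eta_{\mu\nu}),\qquad U^\mu=\frac{(1,v,0,0)}{\sqrt{1-v^2}},\qquad P>0,\quad 0\le v<1 .$$

It obeys the dominant energy condition, so $G_R$ is microcausal with the usual prescription $\omega\to\omega+i\epsilon$. At $v=0$, equation (10) gives

$$G_R\simeq\Big(\frac{10}{P}\Big)^{2m/5}\frac{\Gamma(\frac12+\frac m5)}{\Gamma(\frac12-\frac m5)}\;\frac{3\omega-\boldsymbol\sigma\cdot\boldsymbol k}{(\boldsymbol k^2-9\omega^2)^{1/2+m/5}}.$$

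The emergent velocity is $1/3$ for every $P$.

For general $v$ we have $b^2=P^2[k^2-8(U\cdot k)^2]$. The two edges of the continuum along $k_x$ have velocities

$$v_\pm=\frac{3v\pm1}{3\pm v}.$$

The cone is type-I for $v<1/3$, type-III at $v=1/3$, and type-II for $v>1/3$. In the last case, Theorem 2 gives strictly positive weight at $\omega=0$ throughout the region

$$k_\perp^2<\frac{9v^2-1}{1-v^2}\,k_x^2 .$$

The high-energy cone stays untilted. Since the two cones differ, no linear change of momenta turns this Green's function into the free one.

### 3.6 Analytic Green's function for a domain wall

The whole crossover between two cones can be computed for the prescribed profile

$$E(r)=E_{\rm IR}+(E_{\rm UV}-E_{\rm IR})\,e^{-r/L},\qquad m=0.$$

The two tensors are arbitrary and need not commute. We assume that some $n$ satisfies $E_{\rm UV}n,\,E_{\rm IR}n\in V_+$, so that $n$ is regular. In this subsection we write

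$$b=LE_{\rm IR}k,\qquad c=L(E_{\rm UV}-E_{\rm IR})k,\qquad \beta=\sqrt{b^2},\qquad \gamma=\sqrt{c^2},$$

with $\mathrm{Re}\,\beta>0$. Define

$$M_j={}_1F_1\Big(\beta+\frac{b\cdot c}{\gamma}+j;\,1+2\beta;\,2\gamma\Big),\qquad w=(M_0+M_1)\frac b\beta+(M_1-M_0)\frac c\gamma .$$

Then, as derived in Appendix D,

$$G_R=\frac1\beta\,\bar\sigma\!\left(2\,\frac{w\cdot b}{w^2}\,w-b\right). \tag{11}$$

The case $\gamma=0$ follows by continuity. For $c=0$, equation (11) reduces to the result of [4]. Otherwise it has the branch cut of the infrared cone, and any poles lie on $w^2=0$.

## 4 Two-flavor cases

In [4], two flavors are coupled off-diagonally through $\Phi$. The combinations $\psi^{(1)}\pm\psi^{(2)}$ decouple for any profile and see $E_\pm=1\pm\phi(r)$. The Green's function is therefore unitarily equivalent to $\mathrm{diag}(G_R[\phi],G_R[-\phi])$. Suppose that each block is defined with a regular time of its own. By Theorem 1(a), the pair is retarded in $t_y$ exactly when $y\in\mathcal T_+\cap\mathcal T_-$.

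**Corollary 2.** *For a constant source with only $\varphi_{tx}\neq0$ and $|\varphi_{tx}|>1$, the two-flavor Green's function with the positive SD of [4] in each block is not retarded in any time $t_y$.*

To see this, let $y\in\mathcal T_+\cap\mathcal T_-$. Then $2y=E_+y+E_-y\in\bar V_+$, so $y_0^2\ge y_1^2$. We also need

$$(E_\pm y)^2=(\varphi_{tx}^2-1)(y_0^2-y_1^2)\pm4\varphi_{tx}y^0y^1+y_\perp^2\le0 .$$

Adding the two inequalities gives $y_0^2=y_1^2$ and $y_\perp=0$. The inequalities then give $y^0y^1=0$, so $y=0$.

The change of time coordinate that works for one flavor thus fails for two. Similarly, an off-diagonal condensate requires $\pm Oy\in\bar V_+$, that is, $Oy=0$. It never gives a finite propagation speed.

## 5 Backreaction

The massless Fierz–Pauli field is a linearized graviton. We now replace it by the full metric and couple the fermion minimally. A constant source is a linear change of coordinates, so we set $\varphi=0$. For any traceless $O$, the Einstein equations with $\Lambda=-6$ are solved by

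$$ds^2=\frac{dr^2+\sqrt{1-\alpha r^8}\;\big(\eta\,e^{-2\ell O}\big)_{\mu\nu}dx^\mu dx^\nu}{r^2},\qquad \alpha=\frac{\mathrm{Tr}\,O^2}3,\qquad \ell(r)=\int_0^r\frac{4s^3\,ds}{1-\alpha s^8}. \tag{12}$$

The diagonal members of this family are the known AdS Kasner metrics [19], which include the black brane.

To check (12), let $V=r^{-4}-\alpha r^4$, and let a dot denote $-r\partial_r$. The extrinsic curvature of the slices is $\mathcal K=\dot V/4V+4O/V$. Since $\ddot V=16V$ and $\dot V^2=16V^2+64\alpha$, it satisfies

$$\dot{\mathcal K}+(\mathrm{Tr}\,\mathcal K)\mathcal K=4,\qquad (\mathrm{Tr}\,\mathcal K)^2-\mathrm{Tr}\,\mathcal K^2=12,$$

which are the Einstein equations for this ansatz.

In the symmetric frame the vielbeins at different depths commute, so the totally antisymmetric part of the spin connection vanishes. The Dirac equation is again (3), now with

$$E(r)=(1-\alpha r^8)^{-1/4}e^{\ell(r)O}=1+r^4O+\cdots .$$

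The boundary stress tensor is a positive multiple of $T_{\mu\nu}=-O_{\mu\nu}$.

**Corollary 3.** *End the geometry (12) at a horizon or at a wall of any depth, and suppose that a regular time exists. Then $G_R(x)$ vanishes outside the boundary light cone if and only if $T_{\mu\nu}$ obeys the null energy condition.*

By Theorem 1(a), microcausality means $e^{\ell O}\bar V_+\subset\bar V_+$ over the range of $\ell$. If this holds, differentiating $(e^{\ell O}y)^2$ at $\ell=0$ gives $y\cdot Oy\le0$ for every null $y$. That is the null energy condition.

Conversely, assume this inequality and add $\delta\,\mathrm{diag}(1,0,0,0)$ to $O$, with $\delta>0$. The inequality becomes strict, so the flow $e^{\ell O}$ cannot cross the cone outward. Letting $\delta\to0$ completes the proof. This step is the standard criterion for cone-preserving flows [20].

The link between null energy and bulk shortcuts is due to [12,13]. Corollary 3 shows that the correlator itself detects every violation, at finite $O$. Backreaction also enlarges the allowed set. For example, $T_{\mu\nu}=\mathrm{diag}(1,2,-\frac12,-\frac12)$ is microcausal here but not in the probe model.

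## 6 Holography of the running tensor vs. real material

We make no fit to data, but the results constrain such fits.

- **Tilt parameters.** Photoemission measures a response in laboratory time. For a constant source this time is regular exactly when $(\sum_i\varphi_{ti}^2)^{1/2}<1-\varphi_{tt}$. Type-II cones remain possible in this range. For instance, $\varphi_{tx}=1/2$ and $\varphi_{xx}=-3/4$ give velocities $1/6$ and $3/2$.
- **Imposed vs. spontaneous anisotropy.** A source gives one cone and one exponent at all energies. In the probe model, a condensate gives a crossover between two cones, with exponents $-2m$ and $-2m/5$.
- **Energy-dependent tilt.** Equation (11) provides an exact line shape for a cone whose velocities change at the energy scale $1/L$.

## 7 Discussion

We have determined the causal cone of a holographic fermion for an arbitrary continuous symmetric tensor profile. The constant source of [4] is the special case in which all bulk cones coincide. Restoring the condensate changes the low-energy spectrum, ties microcausality to energy conditions, and gives type-II cones with the ordinary retarded prescription.

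The expansion (10) probes depths where $r^4O$ is not small. It is exact for the probe model, but it does not describe the geometry (12), whose infrared region is different. Theorem 1 applies to both.

We have not treated radial tensor components, masses $|m|\ge1/2$, or the spectrum on the cone $(Ok)^2=0$. We have also not decided whether a retarded function exists for a time that is nowhere spacelike but is not regular. Extending Theorem 1 to bulk lattices would be of interest, since the proof relies on translation invariance.

## Appendix A. Existence of the Green's function

Put $\tau=\sqrt{-q^2}$. Since $\bar\sigma(q)=\tau^2\sigma(q)^{-1}$, the Cauchy–Schwarz inequality gives

$$\mathcal N\ge2\tau\,|\xi^{(S)\dagger}\xi^{(C)}|\ge2\tau|Q|. \tag{13}$$

For a wall, (6) gives $Q(r)=\int_r^{r_*}\mathcal N$. Thus $\mathrm{Im}\,\mathcal J^\dagger\mathcal C>0$ for every nonzero allowed solution. These solutions form a two-dimensional space, so $\mathcal J$ parametrizes it. The resulting $G_R$ is holomorphic because the transfer matrix is entire.

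For a horizon, the reverse triangle inequality gives $\tau\ge\epsilon\sqrt{-(En)^2}$, so $\int\tau\,dr=\infty$. If $\int\mathcal N<\infty$, then $Q$ has a limit at $r_*$, and (13) forces that limit to be zero. Hence $Q(r)=\int_r^{r_*}\mathcal N\ge0$. Conversely, if $Q\ge0$ everywhere, then $\int\mathcal N\le Q(0)$.

So a solution is allowed exactly when $Q\ge0$ everywhere. As before, $\mathcal J$ is injective on the allowed space, whose dimension is therefore at most two.

Next, consider coefficients $p_j\to p$, converging locally uniformly, and two-dimensional solution spaces on which $Q\ge0$ up to depths $R_j\to r_*$. The Grassmannian of planes in $\mathbb C^4$ is compact. Every limit plane has $Q\ge0$ everywhere, so it equals the allowed space. We use this observation three times:

- Taking walls at $R_j\to r_*$ proves that the allowed space has dimension two, and that the wall Green's functions converge to $G_R$.
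- Taking $k_j\to k$ proves continuity.
- Taking the rescaled coefficients $E(r/\lambda)k+\lambda^{-1}\mathcal A(r/\lambda)$ proves (8), because their Green's function is $\lambda^{2m}G_R(\lambda k)$.

For the bound, let $R=c_1(1+|k|)^{-1/(1-2|m|)}$ with $c_1$ small. On $[0,R]$, equation (4) gives $|u|^2+|v|^2\ge\frac12|\mathcal C|^2$. On the same interval, $\mathcal N\ge c_2\epsilon\,r^{2|m|}(|u|^2+|v|^2)$. Since $Q(R)\ge0$,

$$|\mathcal J||\mathcal C|\ge Q(0)\ge c_3\,\epsilon\,R^{1+2|m|}|\mathcal C|^2 .$$

This proves (7). The wall approximants obey the same bound, so their limit is holomorphic by Vitali's theorem.

## Appendix B. Proof of the causality theorem

We use two standard facts [21]. A function of exponential type in the upper half-plane that is bounded on the real axis becomes bounded after multiplication by $e^{isz}$, for large $s$. A nonzero bounded holomorphic function there satisfies $\int\log|f(z)|\,(1+z^2)^{-1}dz>-\infty$ along the real axis. Together they show that a function of exponential type that decays exponentially on the real axis is zero.

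**Lemma.** *Let $\xi(r;z)$ solve (3) at momentum $k_0+zy$, with $y$ real. Suppose that $(\mathcal J,\mathcal C)$ is holomorphic for $\mathrm{Im}\,z>0$, and continuous and polynomially bounded for $\mathrm{Im}\,z\ge0$. Suppose that $E(r)y$ is spacelike on an interval $I$, and that $\int_I|\xi|^2dr$ is polynomially bounded for real $z$. Then $\xi\equiv0$.*

*Proof.* Write (3) as $\xi'=(z\mathcal D(Ey)+B)\xi$, where $B$ is independent of $z$. Choose an interior point $r_1$ of $I$, and put $\kappa=\sqrt{(E(r_1)y)^2}>0$. The matrix $S=\mathcal D(E(r_1)y)/\kappa$ satisfies $S^2=1$. We use an inner product in which $S$ is Hermitian.

Shrink $I$ to $[r_1-3\delta,r_1+3\delta]$, so that $\|\mathcal D(Ey)-\kappa S\|\le\kappa/4$ on it. For large real $z$ we also have $\|B\|\le\kappa|z|/4$. Then $F=\mathrm{sgn}(z)\langle\xi,S\xi\rangle$ obeys

$$F'\ge\kappa|z|\,|\xi|^2\ge\kappa|z|\,|F|. \tag{14}$$

Choose points $r_\pm$ in the two outer subintervals of length $\delta$ with $|\xi(r_\pm)|^2\le\delta^{-1}\int_I|\xi|^2$. By (14), both $e^{\kappa|z|r}F$ and $e^{-\kappa|z|r}F$ are non-decreasing. Hence

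$$F(r_1+\delta)\le e^{-\kappa\delta|z|}|\xi(r_+)|^2,\qquad F(r_1-\delta)\ge-e^{-\kappa\delta|z|}|\xi(r_-)|^2 .$$

Integrating (14) across the middle interval gives

$$\kappa|z|\int_{r_1-\delta}^{r_1+\delta}|\xi|^2dr\le\frac2\delta\,e^{-\kappa\delta|z|}\int_I|\xi|^2dr .$$

Let $\chi$ be any continuous function supported in the middle interval. Each component of $\int\chi(r)\xi(r;z)\,dr$ then decays exponentially for real $z$. It is also holomorphic and of exponential type in the upper half-plane, so it vanishes. Thus $\xi$ vanishes on the middle interval, and hence everywhere. ∎

Part (b) of Theorem 1 is the lemma with $k_0=k+i\epsilon y$.

For part (a), first let $y\in\mathcal T$. By Proposition 1, $G_R(k+in+zy)$ is holomorphic and polynomially bounded in the upper half-plane. The Paley–Wiener theorem shows that $e^{-t_n}G_R(x)$ vanishes for $t_y<0$.

Conversely, suppose that $G_R(x)$ vanishes for $t_y<0$, with $y\neq0$. The function $k\mapsto G_R(k+in)$ is continuous and polynomially bounded. Testing against functions that concentrate on one line $k+\mathbb Ry$ shows that its restriction to each such line has one-sided Fourier support. After division by a power of $z+i$, the restriction is bounded and square integrable, so its Poisson integral is holomorphic. Thus $G_R(k+in+zy)$ extends to $\mathrm{Im}\,z\ge0$ as the lemma requires.

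Now take a constant source $\mathcal J\ne0$ and $\mathcal C=G_R\mathcal J$. For real $z$ this is the allowed solution, and (7) bounds $\int_I|\xi|^2$ polynomially on every compact interval $I\subset(0,r_*)$. By the lemma, $E(r)y$ is nowhere spacelike. The same holds for $y+sn$ with $s\ge0$, because $G_R(x)$ also vanishes for $t_n<0$.

Suppose that $E(r)y\notin\bar V_+$ at some depth. This is an open condition, so we may take $E(r)$ invertible. The half-line $E(r)(y+sn)$ ends in $V_+$ and contains no spacelike vector. It must therefore pass through the origin, which means that $y$ is a negative multiple of $n$.

In that case $G_R(x)$ is supported on $t_n=0$. Then $G_R(k+zn)$ is a polynomial in $z$ of degree at most $\nu$, for every real $k$. By (8), $G_m^{\rm free}(E(0)(k+zn))$ is also a polynomial. But for $k$ not parallel to $n$, this function diverges at the two real roots of $p^2=0$. The contradiction proves that $y\in\mathcal T$.

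## Appendix C. Flow equation with a condensate

Define $\mathbb G$ by $\xi^{(C)}=\mathbb G\,\xi^{(S)}$. Put $\rho=r^5/5$ and $h=b+(5\rho)^{-4/5}a$. Equation (3) gives the flow equation

$$\partial_\rho\mathbb G=-\mathbb G\,\sigma(h)\,\mathbb G-\frac{2m}{5\rho}\mathbb G-\bar\sigma(h). \tag{15}$$

Fix a real pair $(a,b)$ with $b^2\neq0$. Choose $\beta=\sqrt{b^2}>0$ for spacelike $b$, and $\beta=-i\,\mathrm{sgn}(b^0)\sqrt{-b^2}$ for timelike $b$. Continue $\beta$ to a small complex neighborhood of $(a,b)$. Writing $\mathbb G=\bar\sigma(b)/\beta+X$, we obtain

$$\partial_\rho X=2\beta X+\mathcal R(\rho,X),\qquad \mathcal R=-X\sigma(b)X+\mathcal O(|\rho|^{-4/5}),$$

where $\mathcal R$ is a quadratic polynomial in $X$.

We use the usual sectorial construction [22]. Choose $\theta\in\{1,e^{\pm i\pi/4}\}$ with $\mathrm{Re}(\beta\theta)>0$, and consider

$$X(\rho)=-\int_0^\infty e^{-2\beta\theta s}\,\mathcal R\big(\rho+\theta s,X(\rho+\theta s)\big)\,\theta\,ds .$$

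We work with functions holomorphic in $\mathrm{Re}\,\rho>\rho_0$ and bounded by $\delta$. On this ball the map has Lipschitz constant $\mathcal O(\delta+\rho_0^{-4/5})$, and it sends $0$ to a function of size $\mathcal O(\rho_0^{-4/5})$. It is thus a contraction for small $\delta$ and large $\rho_0$. The fixed point solves (15) and is holomorphic in $(a,b)$. Restricting to smaller half-planes shows that $X=\mathcal O(\rho^{-4/5})$.

Now replace $k$ by $k+i\epsilon e_0$, with $\epsilon$ small. We claim that $\mathrm{Re}\,\beta>0$. This is clear for spacelike $b$. For timelike $b$, we have $b^0=-(Oe_0)\cdot k\neq0$, so $Oe_0$ is a nonzero element of $\bar V_+$. The imaginary part of $b^2$ is then $2\epsilon\,b\cdot Oe_0$, which has the sign of $-b^0$. The claim follows.

Since $\partial_\rho\xi^{(S)}=(-\beta+o(1))\xi^{(S)}$, these solutions decay and span the allowed space. Transporting them to $r=0$ gives $G_R=\mathbb C_0\mathbb S_0^{-1}$, where $\mathbb C_0$ and $\mathbb S_0$ are holomorphic in $(a,b)$. By Proposition 1, $\det\mathbb S_0\neq0$ for $\mathrm{Im}\,\omega>0$. Hence $G_R$ is meromorphic. We now prove the four statements of Theorem 2.

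1. For real $k$ the flux is conserved. If $b$ is timelike, then $\mathrm{Im}\,\mathbb G\to\mathrm{sgn}(b^0)\bar\sigma(b)/\sqrt{-b^2}>0$ at large $r$. Every nonzero solution in our space therefore has $Q(0)>0$. Thus $\mathbb S_0$ is invertible and $\mathrm{Im}\,G_R>0$.

2. If $b$ is spacelike, the solutions decay at real $k$, so $Q\equiv0$ and $G_R$ is Hermitian away from its poles. The real poles in $\omega$ are simple because $\mathrm{Im}\,G_R>0$ in the upper half-plane.

3. Regard the Green's function as a function $\mathcal G(a,b)$. Rescaling $r$ by $\lambda^{1/5}$ gives the exact relation
$$\mathcal G(\lambda a,\lambda b)=\lambda^{-2m/5}\,\mathcal G(\lambda^{4/5}a,b).$$
At $a=0$, equation (15) is the free flow equation in $\rho$ with mass $m/5$. Its Bessel solution has $\mathbb S_0$ invertible and gives $\mathcal G(0,b)=5^{2m/5}G^{\rm free}_{m/5}(b)$. So $\mathcal G$ is holomorphic near $a=0$, and its Taylor series is (10).

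4. For functions with positive imaginary part in the upper half-plane, pointwise convergence implies weak convergence of the boundary measures on bounded intervals. Thus (8) gives the stated limit. Where $a$ is timelike, the limit has a positive continuous density. It cannot be the weak limit of measures with a bounded number of atoms.

## Appendix D. Derivation of the domain-wall correlator

Set $L=1$ and $s=e^{-r}$, so that $\xi'=[\mathcal D(b)+s\mathcal D(c)]\xi$. The decaying solutions have the form

$$\xi=s^\beta\big(\xi_0+\mathcal O(s)\big),\qquad \xi_0=\begin{pmatrix}1\\ \bar\sigma(b)/\beta\end{pmatrix}.$$

Differentiating once more gives

$$\xi''=\big[\beta^2+2s\,b\cdot c+s^2\gamma^2-s\,\mathcal D(c)\big]\xi .$$

The projectors $\Pi_\pm=\frac12(1\pm\mathcal D(c)/\gamma)$ decouple this equation. The reduction is of the same kind as in Nikitin's exponential two-level model [23].

Substitute $\Pi_\pm\xi=s^\beta e^{-\gamma s}f_\pm(2\gamma s)\,\Pi_\pm\xi_0$. Then $f_\pm$ obeys Kummer's equation with parameters $\beta+b\cdot c/\gamma+(1\mp1)/2$ and $1+2\beta$. The required solution is the regular one with $f_\pm(0)=1$. At the boundary $s=1$,

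$$\xi\propto\Big[(M_0+M_1)+(M_0-M_1)\frac{\mathcal D(c)}\gamma\Big]\xi_0=\begin{pmatrix}-\sigma(w)\bar\sigma(b)/\beta\\ \bar\sigma(w)\end{pmatrix}.$$

Using $\sigma(p)^{-1}=-\bar\sigma(p)/p^2$, we find

$$G_R=-\frac{\bar\sigma(w)\sigma(b)\bar\sigma(w)}{\beta\,w^2}.$$

The identity $\bar\sigma(w)\sigma(b)\bar\sigma(w)=w^2\bar\sigma(b)-2(w\cdot b)\bar\sigma(w)$ then gives (11).
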